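\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bell inequality violation at any vacancy rate\\ and below the Eberhard efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A readout that responds to a single internal state cannot tell a missing particle from a dark one. We ask how inefficient such a readout can be if a Bell violation is to survive at every vacancy rate. For qubits we prove that the threshold efficiency is exactly $2/3$, whatever the state, the Bell inequality or the number of settings. For qutrits we construct tests that succeed at any efficiency above $(\sqrt5-1)/2\approx0.618$. Even without vacancies, the best symmetric threshold known for qutrits was Eberhard's $2/3$, and $0.618$ had required four levels. Four settings per site already give $0.656$ and nine give $0.619$. The tests need no knowledge of the vacancy rates.
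\end{abstract}

\maketitle

\section{Introduction}

Trapped particles are often read out by making one internal state fluoresce. A lack of signal may then mean a different state, an empty site or a detector failure. Hall and Oi~\cite{HO} studied the CHSH inequality~\cite{CHSH} for two qubits under these conditions. They found numerically that a violation survives at every vacancy rate below one if the detection efficiency is $\eta\gtrsim0.869$. By varying the input state they reached $\eta=0.68$ at zero vacancy rate.

Much more is known when both particles are always present~\cite{review}. With equal efficiencies at the two sites, Eberhard showed that weakly entangled qubits tolerate any $\eta>2/3$~\cite{Eberhard}, and two settings per site cannot do better in any dimension~\cite{MP}. V\'ertesi, Pironio and Brunner reached $(\sqrt5-1)/2$ with four-level systems~\cite{VPB}. Lower values are known in much larger dimensions~\cite{Massar}, such as $0.516$ with sixteen levels and $4320$ settings~\cite{Xu}. Encoding logical qubits against particle loss is a separate route~\cite{SL}. To our knowledge, no symmetric two-party test on qutrits has gone below $2/3$.

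Here we show that three levels suffice for every $\eta>(\sqrt5-1)/2$, and that this holds at every vacancy rate with single-state readout. We also show that three is the smallest number of levels that allows this. For any $\eta<2/3$ and a high enough vacancy rate, all qubit experiments of this type have a local model. Table~\ref{tab} collects the thresholds.

Section~\ref{sec:system} sets out the model, and Sec.~\ref{sec:detect} introduces a ring of Bell terms and evaluates it in the presence of vacancies. In Sec.~\ref{sec:opt} we choose the settings and then prove the limit for qubits. Section~\ref{sec:imp} treats further errors.

\begin{table}[b]
\caption{Efficiency above which a violation is obtained at every vacancy rate below one. The first row is the numerical result of Ref.~\cite{HO}. The others are derived here.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccl}
Levels & Settings per site & Threshold\\ \hline
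2 & 2 & $\approx0.869$\\
2 & 2 or more & $2/3$ (optimal)\\
3 & 4 & $8/(7+3\sqrt3)\approx0.6559$\\
3 & 9 & $4/(3+2\sqrt3)\approx0.6188$\\
3 & depends on $\eta$ & $(\sqrt5-1)/2\approx0.6180$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{System}
\label{sec:system}

We use the model of Ref.~\cite{HO}, extended to particles with $d$ levels. Alice and Bob each hold a site that is either vacant, $\ket v$, or occupied by one particle. Their state is a mixture of four sectors,
\begin{equation}
\begin{split}
\rho={}&w_{11}\,\rho_{11}+w_{10}\,\tau_A\otimes\ket v\bra v\\
&+w_{01}\,\ket v\bra v\otimes\tau_B+w_{00}\,\ket{vv}\bra{vv},
\end{split}
\label{eq:rho}
\end{equation}
where $\rho_{11}$ is the state of a pair and $\tau_A,\tau_B$ are the states of a lone particle. The weights are arbitrary, with $w_{11}>0$. An equal and independent vacancy rate $P_v$ corresponds to $w_{11}=(1-P_v)^2$ and $w_{10}=w_{01}=P_v(1-P_v)$.

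A setting is a unit vector $\ket a\in\mathbb C^d$, which is rotated onto the fluorescing level before readout. The detector clicks according to the effect $\eta\ket a\bra a$, so a vacancy never clicks. We record $1$ for a click and $0$ otherwise, and keep every run.

As in Ref.~\cite{HO}, vacancies arise before an entangling gate that acts only if both particles are present. Start each particle in the uniform superposition of its levels, and let the gate apply a phase $e^{i\chi}$ when the two levels are equal. Choose a real orthonormal basis $\ket0,\dots,\ket{d-1}$ in which $\ket0$ is the uniform superposition. Since $\sum_j\ket{jj}$ has the same form in all real orthonormal bases, a pair ends in
\[
\ket{00}+\frac{e^{i\chi}-1}{d}\sum_{j=0}^{d-1}\ket{jj}.
\]
After a local phase shift, $\rho_{11}=\ket\psi\bra\psi$ and $\tau_A=\tau_B=\ket0\bra0$, with
\begin{equation}
\ket\psi=\frac{\ket{00}+\varepsilon\sum_{j=1}^{d-1}\ket{jj}}{\sqrt{1+(d-1)\varepsilon^2}}.
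\label{eq:psi}
\end{equation}
The parameter $\varepsilon=|e^{i\chi}-1|/|d-1+e^{i\chi}|$ can be made as small as we like. All our violations use this preparation with $d=2$ or $3$.

\section{Detecting entanglement}
\label{sec:detect}

A Bell violation certifies entanglement without assumptions on the readout. We seek an inequality whose value comes entirely from the pair sector.

\subsection{Bound on the Bell expression}

Take an even number $N\ge4$ and place the labels $n=0,\dots,N-1$ on a ring. Odd labels belong to Alice and even labels to Bob. Each label carries two settings, with outcomes $X_n,R_n\in\{0,1\}$. Every local model obeys
\begin{equation}
I_N=\sum_n\av{(X_n+R_n)(X_{n+1}-R_{n+1})}-\sum_n\av{X_n}\le0 .
\label{eq:bell}
\end{equation}
Each product involves one setting of each party, so $I_N$ is measurable.

It is enough to prove Eq.~\eqref{eq:bell} for deterministic outcomes. For bits $X,R,X',R'$ we have $0\le X+R\le1+XR$ and $X'-R'\le X'(1-R')$. Since $X'(1-R')$ is itself a bit,
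\[
\begin{split}
(X+R)(X'-R')&\le(1+XR)\,X'(1-R')\\
&\le XR+X'(1-R').
\end{split}
\]
Summed around the ring, the right side gives $\sum_n[X_nR_n+X_n(1-R_n)]=\sum_nX_n$, which proves the bound.

The bound remains valid if some outcomes are fixed to $0$, or if two settings of one party are identified. For $N=4$, Eq.~\eqref{eq:bell} is a relabeling of the inequality $I^4_{4422}$ of Brunner and Gisin~\cite{BG}, the one used with four-level systems in Ref.~\cite{VPB}. Longer rings are what allow us to remove a level.

\subsection{Simplification of the Bell expression}

Expanding the products gives
\begin{equation}
\begin{split}
I_N=\sum_n\big[&\av{X_nX_{n+1}}+\av{R_n(X_{n+1}-X_{n-1})}\\
&-\av{R_nR_{n+1}}-\av{X_n}\big].
\end{split}
\label{eq:expanded}
\end{equation}
Write $\ket{e(\alpha)}=\cos\alpha\ket1+\sin\alpha\ket2$, with $\alpha=0$ only when $d=2$. For $X_n$ and $R_n$ we use the settings
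\begin{equation}
\ket{x_n}=\ket{e(\alpha_n)},\qquad
\ket{r_n}=\frac{u_n\ket0+\ket{e(\beta_n)}}{\sqrt{1+u_n^2}},
\label{eq:settings}
\end{equation}
with $u_n$ real.

Coincidences need two particles. The only single-click terms in Eq.~\eqref{eq:expanded} are the $\av{X_n}$, and a lone particle does not contribute to them because $\av{x_n|0}=0$. Hence the three sectors with a vacancy contribute exactly zero. The numerical optimum of Ref.~\cite{HO} approaches this situation as $P_v\to1$, and here we impose it from the start.

With $C=w_{11}\varepsilon^2/[1+(d-1)\varepsilon^2]$, Eq.~\eqref{eq:psi} gives
\begin{align}
\av{X_n}&=\eta C,\label{eq:p1}\\
\av{X_nX_{n+1}}&=\eta^2C\cos^2(\alpha_n-\alpha_{n+1}),\label{eq:p2}\\
\av{R_nX_{n\pm1}}&=\eta^2C\,\frac{\cos^2(\beta_n-\alpha_{n\pm1})}{1+u_n^2}.\label{eq:p3}
\end{align}
The amplitude $\av{r_n,r_{n+1}|\psi}$ is proportional to $u_nu_{n+1}+\varepsilon\cos(\beta_n-\beta_{n+1})$. Therefore $\av{R_nR_{n+1}}=0$ whenever
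\begin{equation}
u_nu_{n+1}=-\varepsilon\cos(\beta_n-\beta_{n+1}).
\label{eq:zero}
\end{equation}
Tilting settings by about $\sqrt\varepsilon$ to cancel an unwanted coincidence is a device from Refs.~\cite{Eberhard,Hardy,VPB}. On a long ring only neighbors have to be canceled, and the single level $\ket0$ can do this on every link.

\section{Optimizing measurement settings}
\label{sec:opt}

\subsection{Arbitrary vacancy rates}

We lower the required efficiency in three steps. In each of them the sign of the Bell expression is independent of the weights in Eq.~\eqref{eq:rho}.

\medskip\noindent\textbf{Step 1: qubits.}
Take $N=4$, keep $X_1,X_2,R_0,R_1$ and fix the other outcomes to $0$. This leaves the Clauser--Horne inequality~\cite{CH}. Set all angles to zero and $u_1=-u_0=\sqrt\varepsilon$, so that Eq.~\eqref{eq:zero} holds. Then
\begin{equation}
I=\eta C\left[\eta\,\frac{3+\varepsilon}{1+\varepsilon}-2\right],
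\label{eq:qubit}
\end{equation}
which is positive for any $\eta>2/3$ once $\varepsilon$ is small. These are Eberhard's settings in the form given in Ref.~\cite{VPB}. The preparation of Sec.~\ref{sec:system} makes them work at every vacancy rate.

\medskip\noindent\textbf{Step 2: qutrits on an open chain.}
Take $N=6$, keep $X_1,\dots,X_4$ and $R_0,\dots,R_3$, and fix the rest to $0$. Each party has four settings. Choose
\[
\begin{split}
(\alpha_1,\alpha_2,\alpha_3,\alpha_4)&=(0^\circ,15^\circ,60^\circ,75^\circ),\\
(\beta_0,\beta_1,\beta_2,\beta_3)&=(0^\circ,15^\circ,75^\circ,90^\circ),
\end{split}
\]
together with $u_1=-u_2=\sqrt{\varepsilon/2}$ and $u_3=-u_0=\sqrt{2\varepsilon}\cos15^\circ$. Equation~\eqref{eq:zero} holds on all three links.

In units of $\eta^2C$, the $XX$ terms add up to $2\cos^215^\circ+\cos^245^\circ=(3+\sqrt3)/2$. The terms $R_0X_1$, $R_1X_2$, $R_2(X_3-X_1)$ and $R_3(X_4-X_2)$ give $1$, $1$, $\sqrt3/2$ and $\sqrt3/2$, each divided by its factor $1+u_n^2\le1+2\varepsilon$. Hence
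\begin{equation}
I\ge\eta C\left[\eta\left(\frac{3+\sqrt3}{2}+\frac{2+\sqrt3}{1+2\varepsilon}\right)-4\right].
\end{equation}
For small $\varepsilon$ this is positive whenever $\eta>8/(7+3\sqrt3)\approx0.656$, which is already below $2/3$.

\medskip\noindent\textbf{Step 3: qutrits on a closed ring.}
Keep all the settings. Let $\omega=2\pi m/N$, with $m$ an integer such that $0<\omega<\pi/2$, and choose
\begin{equation}
\alpha_n=n\omega,\quad \beta_n=n\omega+\frac\pi4,\quad u_n=(-1)^n\sqrt{\varepsilon\cos\omega}.
\end{equation}
The vectors in Eq.~\eqref{eq:settings} are unchanged under $n\to n+N$, because $N$ is even and $N\omega=2\pi m$. So Eq.~\eqref{eq:zero} holds on every link, including the one that closes the ring. We insert Eqs.~\eqref{eq:p1}--\eqref{eq:p3} into Eq.~\eqref{eq:expanded} and use $\cos^2(\frac\pi4-\omega)-\cos^2(\frac\pi4+\omega)=\sin2\omega$. The result is exact:
\begin{equation}
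I_N=N\eta C\,(\eta K-1),\quad
K=\cos^2\omega+\frac{\sin2\omega}{1+\varepsilon\cos\omega}.
\label{eq:main}
\end{equation}

As $\varepsilon\to0$, $K$ tends to $\frac12+\frac12\cos2\omega+\sin2\omega$. This has the maximum $(1+\sqrt5)/2$ at $\tan2\omega=2$, and the allowed values of $\omega$ are dense in $(0,\pi/2)$. We have thus proved our main result.

\smallskip
\emph{For every $\eta>(\sqrt5-1)/2$ there are a two-qutrit state~\eqref{eq:psi} and a finite set of single-state measurements that violate Eq.~\eqref{eq:bell} for all vacancy distributions with $w_{11}>0$.}
\smallskip

A small ring comes very close to this limit. For $N=12$ and $\omega=\pi/6$,
\begin{equation}
K=\frac34+\frac{\sqrt3}{2+\sqrt3\,\varepsilon},
\end{equation}
and the threshold $1/K$ tends to $4/(3+2\sqrt3)\approx0.6188$. Here $\ket{x_{n+6}}=-\ket{x_n}$, so $X_{n+6}$ can be identified with $X_n$ and each party needs only nine settings. The threshold is below $2/3$ for all $0<\varepsilon\le0.178$, and is about $0.646$ at $\varepsilon=0.1$.

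\subsection{General qubit states and settings}
\label{sec:converse}

One might hope to improve Step 1 with more settings, another inequality, or a preparation tuned to the vacancy rate. None of these helps when vacancies are frequent. Consider an equal and independent rate $P_v<1$, take $0<\eta<2/3$, and define
\begin{equation}
k=\frac1\eta,\quad L=\frac{P_v}{1-P_v},\quad \delta=\frac{\min\{1,\,k-\frac32\}}{12}.
\end{equation}

\emph{If $d=2$ and $L\ge45/\delta^2$, then for all states $\rho_{11},\tau_A,\tau_B$ a single local model reproduces the statistics of all settings.}
\smallskip

Together with Eq.~\eqref{eq:qubit}, this shows that the qubit threshold for a violation at every vacancy rate is exactly $2/3$. The rest of this section builds the model.

\subsubsection{Reduction to a bound on single clicks}

Mixtures of local correlations are local, so we may take $\rho_{11}=\ket\Psi\bra\Psi$ and pure lone-particle states. Choose the local bases so that $\tau_A=\tau_B=\ket0\bra0$. The state $\ket\Psi$ is arbitrary. Let $Q(a,b)=|\av{a,b|\Psi}|^2$, let $Q(a)$ and $Q(b)$ be the ideal single-click probabilities in $\ket\Psi$, and let $\ell(a)=|\av{a|0}|^2$.

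Divide all probabilities by $\eta^2(1-P_v)^2$. The coincidences become $Q(a,b)$, the single clicks become $k[Q(a)+L\ell(a)]$, and the total weight becomes $k^2(1+L)^2$.

It suffices to find an unnormalized measure $\mu$ on hidden variables, and local click probabilities $f_a,g_b\in[0,1]$, such that
\begin{align}
\textstyle\int f_ag_b\,d\mu&=Q(a,b),\label{eq:c1}\\
\textstyle\int f_a\,d\mu&\le k[Q(a)+L\ell(a)],\label{eq:c2}\\
\textstyle\int d\mu&\le k^2(1+L)^2-2k(1+L),\label{eq:c3}
\end{align}
with Eq.~\eqref{eq:c2} holding also for Bob. To complete such a model, add a hidden value of weight $k(1+L)$ on which only Alice clicks, with the probability that fills the gap in Eq.~\eqref{eq:c2}. Do the same for Bob, and give the remaining weight to a value on which nobody clicks. We call $\int f_a\,d\mu$ the \emph{cost} of the setting $a$.

\subsubsection{Building blocks}

We use the Kochen--Specker model of a qubit~\cite{KS}, which also underlies the simulations in Refs.~\cite{GG,RQ}. Let $\ket{\phi_a}=\av{a|\Psi}$ be Bob's unnormalized conditional state. Its Bloch vector $\mathbf s_a=\bra{\phi_a}\boldsymbol\sigma\ket{\phi_a}$ has length $Q(a)$. If $\mathbf m_b$ is the Bloch vector of $\ket b$, then
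\begin{equation}
\begin{split}
Q(a,b)&=\tfrac12\left(|\mathbf s_a|+\mathbf s_a\cdot\mathbf m_b\right)\\
&=\frac1\pi\int(\mathbf s_a\cdot\boldsymbol\lambda)_+\,\Theta(\mathbf m_b\cdot\boldsymbol\lambda)\,d\boldsymbol\lambda .
\end{split}
\label{eq:KS}
\end{equation}
Here $d\boldsymbol\lambda$ is the area element of the unit sphere, $\Theta$ is the step function and $z_+=\max\{z,0\}$. The second line holds because the integral of $\boldsymbol\lambda$ over the intersection of two hemispheres with poles $\mathbf n,\mathbf m$ is $\frac\pi2(\mathbf n+\mathbf m)$.

Let $G$ be a group of Alice's settings, and let $E(\boldsymbol\lambda)>0$ be an upper bound on $(\mathbf s_a\cdot\boldsymbol\lambda)_+$ for all $a\in G$. The \emph{block} of $G$ is a copy of the sphere with measure $E\,d\boldsymbol\lambda/\pi$. On it we put
\[
f_a=\frac{(\mathbf s_a\cdot\boldsymbol\lambda)_+}{E(\boldsymbol\lambda)}\quad(a\in G),\qquad
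g_b=t_b\,\Theta(\mathbf m_b\cdot\boldsymbol\lambda),
\]
and $f_a=0$ for $a\notin G$. The shares $t_b\in[0,1]$ are chosen below. By Eq.~\eqref{eq:KS}, the block supplies coincidences $t_bQ(a,b)$ for $a\in G$. It costs $Q(a)$ for $a\in G$, and it costs $\frac{t_b}\pi\int E\,\Theta(\mathbf m_b\cdot\boldsymbol\lambda)\,d\boldsymbol\lambda$ for $b$. Blocks for groups of Bob's settings are defined with the roles exchanged.

\subsubsection{Grouping the settings}

Let $p_A$ and $p_B$ be the values of $Q$ for the setting $\ket1$ of Alice and of Bob. Without loss of generality $p:=p_A\ge p_B$. If $p=0$ then $\ket\Psi=\ket{00}$ and there is nothing to prove, so assume $p>0$.

Choose the phase of $\ket a$ so that $\av{1|a}\ge0$. Then $\|a-\ket1\|^2=2-2\sqrt{1-\ell(a)}\le2\ell(a)$, and so
\begin{equation}
\|\phi_a-\phi_1\|\le\sqrt{2\ell(a)},\qquad \|\phi_1\|\le\sqrt p .
\label{eq:close}
\end{equation}
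This and the following definitions apply to both parties.

The settings with $2\ell\le\delta^2p$ form the \emph{dim} group. For them Eq.~\eqref{eq:close} gives
\begin{equation}
|\mathbf s_a-\mathbf s_1|\le\|\phi_a-\phi_1\|\,(\|\phi_a\|+\|\phi_1\|)\le3\delta p,
\label{eq:dim}
\end{equation}
so we take $E=(\mathbf s_1\cdot\boldsymbol\lambda)_++3\delta p$. Alice's dim block has weight $p_A+12\delta p\le2$. Its cost for a setting $b$ is
\begin{equation}
t_b\,[Q(1,b)+6\delta p]\le t_b\,[\min\{p_A,Q(b)\}+6\delta p].
\label{eq:dimcost}
\end{equation}
The same holds for Bob's dim block with $p_B$ in place of $p_A$.

The other settings are \emph{bright}. We put them in groups $j=0,1,2,\dots$ according to $2^{-j-1}<\ell\le2^{-j}$. For them $p<2\ell/\delta^2$, so Eq.~\eqref{eq:close} gives $Q\le(\sqrt p+\sqrt{2\ell})^2\le8\ell/\delta^2$. We can therefore take the constant $E_j=8\cdot2^{-j}/\delta^2$. This block has weight $4E_j$ and costs at most $2E_j$ for a setting of the other party.

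Let $\mu$ be the disjoint union of all the blocks. For each pair of groups, one of Alice's and one of Bob's, their two blocks share the coincidences as follows.
\begin{itemize}
\item If one group is dim and the other is bright, the dim block has share $1$.
\item If both are bright, the block with the larger $j$ has share $1$. Ties go to Alice.
\item If both are dim, Alice's block has share $p_B/(p_A+p_B)$ and Bob's has share $p_A/(p_A+p_B)$.
\end{itemize}
In the first two cases the other block has share $0$. The two shares always add to one, so Eq.~\eqref{eq:c1} holds.

\subsubsection{Adding up the costs}

A bright setting in group $j$ costs $Q$ in its own block. In the other party's dim block it costs at most $p+6\delta p\le\frac32p\le3\ell/\delta^2$. In the other party's bright blocks it costs at most $\sum_{i\ge j}2E_i=4E_j\le64\ell/\delta^2$. Its total cost is at most
\begin{equation}
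Q+67\ell/\delta^2 .
\label{eq:t1}
\end{equation}

A dim setting has a cost only in the two dim blocks. For Alice, Eq.~\eqref{eq:dimcost} and $p_B\le p_A$ bound it by
\begin{equation}
\begin{split}
Q(a)+\frac{p_A(p_B+6\delta p)}{p_A+p_B}&\le Q(a)+\left(\tfrac12+6\delta\right)p\\
&\le\left(\tfrac32+10\delta\right)Q(a).
\end{split}
\label{eq:t2}
\end{equation}
The last step uses $\delta\le1/12$ and $Q(a)\ge(1-3\delta)p$, which follows from Eq.~\eqref{eq:dim}. For Bob the bound is
\begin{equation}
\begin{split}
Q(b)+\frac{p_B[Q(b)+6\delta p]}{p_A+p_B}&\le\tfrac32Q(b)+6\delta p_B\\
&\le\left(\tfrac32+12\delta\right)Q(b)+24\delta\,\ell(b).
\end{split}
\label{eq:t3}
\end{equation}
Here we used $p_B\le2Q(b)+4\ell(b)$, which follows from Eq.~\eqref{eq:close}.

Our assumptions give $k\ge\frac32+12\delta$ and $kL\ge67/\delta^2$. Thus each of the totals \eqref{eq:t1}--\eqref{eq:t3} satisfies Eq.~\eqref{eq:c2}. Finally,
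\[
\int d\mu\le4+8\sum_jE_j=4+\frac{128}{\delta^2}\le2k(1+L).
\]
Since $k(1+L)\ge4$, this implies Eq.~\eqref{eq:c3}, and the model is complete.

\section{Effects of additional imperfections}
\label{sec:imp}

We now return to the qutrit ring of Step 3 and consider one error at a time.

\subsection{Robustness to state knowledge}

The settings contain none of the weights in Eq.~\eqref{eq:rho}. The vacancies may therefore be unknown, unequal or correlated, as long as they are independent of the setting choices.

What does matter is the state of a lone particle. Suppose that its population outside $\ket0$ is at most $\xi$. The coincidences are unchanged, while each $\av{X_n}$ grows by at most $\eta\xi w_{10}$ for Alice and $\eta\xi w_{01}$ for Bob. By Eq.~\eqref{eq:main}, the violation survives if
\begin{equation}
\xi\,(w_{10}+w_{01})<2C(\eta K-1).
\end{equation}

\subsection{One-sided error}

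\subsubsection{Unequal efficiencies}

With efficiencies $\eta_A$ and $\eta_B$, Eq.~\eqref{eq:main} becomes $I_N=NC[\eta_A\eta_BK-(\eta_A+\eta_B)/2]$. A violation at every vacancy rate is therefore possible whenever
\begin{equation}
\frac1{\eta_A}+\frac1{\eta_B}<1+\sqrt5 .
\end{equation}
For the qubit test of Step 1 the right side would be $3$.

\subsubsection{Dark counts}

Let each detector also fire spontaneously and independently with probability $\nu$. This replaces each outcome $Y$ in Eq.~\eqref{eq:bell} by $\nu+(1-\nu)Y$, so that
\begin{equation}
\begin{split}
I_N(\nu)&=(1-\nu)^2I_N-N\nu+\nu(1-\nu)\sum_n\av{X_n-2R_n}\\
&\ge(1-\nu)^2I_N-3N\nu .
\end{split}
\end{equation}
The violation survives if $3\nu/(1-\nu)^2<\eta C(\eta K-1)$. For $N=12$, $\varepsilon=0.05$ and $\eta=0.65$, Eq.~\eqref{eq:main} gives $I_N/N\approx4.4\times10^{-5}\,w_{11}$, and $\nu\le10^{-5}\,w_{11}$ is sufficient. As with Eberhard's test, the signal is small near threshold. As in Ref.~\cite{HO}, the tolerable dark count falls with the probability of having a pair.

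\section{Conclusion}

We have determined the efficiency that qubits need in order to violate a Bell inequality at every vacancy rate with single-state readout. It is exactly $2/3$, compared with the value $0.869$ found in Ref.~\cite{HO}. A third level lowers the requirement to at most $(\sqrt5-1)/2$. At zero vacancy rate this also improves the symmetric detection threshold for qutrits, bringing it down to the value previously reached with four levels~\cite{VPB}.

Two questions remain open. We have not shown that $(\sqrt5-1)/2$ is optimal for qutrits, nor have we gone below it with four levels. Our local model also needs a high vacancy rate, so it does not decide whether qubits with many settings can pass $2/3$ when vacancies are rare.

\end{document}
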